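# Sharp convergence rates in $L^2$ for first order system least squares finite element methods: hyperbolic problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $L^2$ convergence rates of the least squares method with continuous elements of degree $p$ for transport equations and symmetric hyperbolic systems. On quasi-uniform meshes that do not follow the characteristics, the method resolves the length $h^{p/(p+1)}$ and nothing finer. For the Cauchy problem and $0<s<p+1$, the error is $O(h^{sp/(p+1)})$ if and only if the initial datum lies in $B^s_{2,\infty}$. A jump gives the exact order $p/(2p+2)$. Duality gains nothing in general: on suitable meshes the order is exactly $p$ for a fixed smooth solution. For constant coefficients and periodic meshes, the optimal order $p+1$ holds on $H^s$ precisely when $s\ge p+2+1/p$. For scalar transport we also prove maximum norm stability and local error estimates on unstructured meshes.

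## 1 Introduction

A first order system least squares (FOSLS) method minimizes the $L^2$ norm of the residual over a finite element space. For equations of any type, this gives a symmetric positive definite system and a best approximation in the residual norm [BG09]. The accuracy in $L^2$ is a separate question. For elliptic problems it is answered by duality. Ku [Ku11] and Bernkopf and Melenk [BM20, BM24] obtained optimal $L^2$ rates for the scalar variable under the regularity that the data provide. See [CYZ24] for related elliptic results and [FG24] for parabolic problems.

The method has been applied to hyperbolic problems since [CJ88], and recently to space-time formulations of wave equations [FGK23, Sme26]. Here the standard estimate is
$$\|u-u_h\|_{L^2}\lesssim h^p\|u\|_{H^{p+1}},\tag{1.1}$$
which is one order short of best approximation. Bochev and Choi [BC01] used a perturbed dual problem to recover a fraction of the missing order in a special case with constant convection. De Sterck, Manteuffel, McCormick and Olson [DMMO04] computed discontinuous solutions. They found smeared profiles with little oscillation, and rates below the best approximation rate $1/2$. This numerical dissipation is regarded as a main weakness of the method [KMM18]. We know of no earlier work that identifies the true rates or gives a pointwise theory.

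### Contribution of the present work

Set
$$\delta:=h^{p/(p+1)}.$$
We show that on non-characteristic meshes the residual norm of a finite element function controls $h^p=\delta^{p+1}$ times the $H^{p+1}$ norm of a nearby smooth function (Theorem 2.5). The method therefore contains a regularization at the length $\delta$. We draw five conclusions.

1. **Rough solutions.** Solutions of exact regularity $s<p+1$ converge at the exact rate $\delta^s$ (Corollary 4.2). For the Cauchy problem, the rate characterizes the regularity of the datum (Theorem 4.3).
2. **No gain from duality.** Estimate (1.1) is sharp on every non-characteristic mesh, including uniform ones (Theorem 4.4).
3. **Smooth solutions.** On suitable quasi-uniform meshes, the order is exactly $p$ for a fixed smooth solution, even a polynomial one (Theorem 4.5).
4. **Periodic meshes.** For constant coefficients, the sharp order on $H^s$ is $\min\{p+1,\,sp/(p+1)\}$ (Theorem 4.6).
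5. **Pointwise behavior.** For scalar transport and $p\ge d-1$, hence for every degree in the plane, the method is stable in $L^\infty$ without a logarithm. The pointwise error is $O(h^p)$ at crosswind distance $C\delta|\log h|$ from the singularities (Theorem 4.8). On polytopes these are interior estimates.

Several ideas have precedents. The exponent $sp/(p+1)$, inverse theorems and maximum norm stability are classical for translation invariant difference schemes [Tho65, BTW75], where they come from Fourier analysis. Locking on non-aligned meshes is a related effect for anisotropic diffusion [HP01]. Theorem 4.5 plays the role that Peterson's example [Pet91] plays for the discontinuous Galerkin method, but the construction differs. We use the iteration argument of [BL72], crosswind weights as in [JNP84], and superapproximation as in [NS74].

### Outline

Section 2 introduces the model problem and proves the norm equivalence. Section 3 contains a regularity lemma and a duality argument. The error estimates are proved in Section 4 and summarized in Corollary 4.9. Section 5 applies them to examples.

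### Notation

Let $d\ge2$. The domain $\Omega$ is either a bounded Lipschitz polytope in $\mathbb R^d$ or the slab $Q=(0,T)\times\mathbb T^{d-1}$, where $\mathbb T=\mathbb R/\mathbb Z$. Points of $Q$ are written $x=(t,y)$. The boundary is $\Gamma$, with outer normal $n$. We write $\|\cdot\|_D$ for the $L^2(D)$ norm, $\|\cdot\|=\|\cdot\|_\Omega$, and $\|\cdot\|_s$ for the $H^s(\Omega)$ norm. Functions take values in $\mathbb R^m$.

Regularity is measured by
$$\mathcal K(r,u):=\inf_{w\in H^{p+1}}\big(\|u-w\|+r^{p+1}\|w\|_{p+1}\big),\qquad 0<r\le1,$$
and the same symbol is used for functions of $d-1$ variables. By [JS77], $\mathcal K(r,u)$ is equivalent to $r^{p+1}\|u\|$ plus the $L^2$ modulus of smoothness of order $p+1$. We have $\mathcal K(r,u)\lesssim r^s\|u\|_s$ for $0\le s\le p+1$. For $0<s<p+1$, the Besov space $B^s_{2,\infty}$ consists of the $u$ with $\mathcal K(r,u)=O(r^s)$.

### Meshes and finite element spaces

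The meshes $\mathcal T_h$ are conforming, simplicial and quasi-uniform: each element has diameter at most $h$ and contains a ball of radius comparable to $h$. Let $V$ be $H^1(\Omega)$, or the subspace on which prescribed components vanish on prescribed facets of $\Omega$. Let $V_h\subset V$ consist of the continuous piecewise polynomials of degree $p\ge1$.

For $v\in V_h$, we denote by $v_K$ the polynomial that agrees with $v$ on $K$. Elementwise derivatives are written $\nabla_h^i$. The nodal interpolant is $I_h$. The Scott–Zhang operator $\Pi_h:V\to V_h$ [SZ90] satisfies
$$\|w-\Pi_hw\|+h\|w-\Pi_hw\|_1\lesssim h^{p+1}\|w\|_{p+1}.\tag{1.2}$$

### Notational conventions

Constants in $\lesssim$ and $\simeq$ may depend on $p$, $s$, $\Omega$, the coefficients and the mesh constants, but not on $h$. All statements are for sufficiently small $h$. We often use that $L^2$ norms of polynomials of bounded degree are equivalent on shape-regular sets of size $h$ at mutual distance $O(h)$.

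## 2 Model problem

We consider
$$Lu:=\sum_{j=1}^dA_j\partial_ju+A_0u=f\ \text{ in }\Omega,\qquad Mu=g\ \text{ on }\Gamma.\tag{2.1}$$
The $m\times m$ matrices $A_j$ are smooth on $\overline\Omega$, and the matrix field $M$ is bounded. The principal symbol is $A(x,\xi)=\sum_{j\ge1}\xi_jA_j(x)$. Set
$$b(v,w)=(Lv,Lw)_\Omega+(Mv,Mw)_\Gamma,\qquad \|v\|_b^2=b(v,v).$$
Then $\|v\|_b\lesssim\|v\|_1$. The following assumption is in force throughout.

**Assumption 2.1 (stability).** $\|v\|\lesssim\|v\|_b$ for all $v\in V$.

Solutions are strong solutions: there are $v_k\in V$ with $v_k\to u$, $Lv_k\to f$ and $Mv_k\to g$ in $L^2$. The form $b$ and Assumption 2.1 extend to them by continuity. The FOSLS approximation $u_h\in V_h$ minimizes
$$\|u-v\|_b^2=\|f-Lv\|^2+\|g-Mv\|_\Gamma^2 .$$
With $e=u-u_h$, we have $b(e,v)=0$ for $v\in V_h$, and $\|u_h\|_b\le\|u\|_b$.

**Example 2.2.** The energy identity gives Assumption 2.1 in the following two cases, both with $V=H^1(\Omega)$.

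- **(H) Symmetric hyperbolic systems.** Here $\Omega=Q$ and $L=\partial_t+\sum_{j=1}^{d-1}A_j\partial_{y_j}+A_0$, with $A_1,\dots,A_{d-1}$ symmetric. We take $M=I$ at $t=0$ and $M=0$ at $t=T$, and write $u_0$ for the initial datum.
- **(T) Transport on a polytope.** Here $m=1$ and $L=\beta\cdot\nabla+\gamma$ with constant $\beta\ne0$. We take $M=|\beta\cdot n|^{1/2}$ on the inflow boundary $\Gamma_-$ and $M=0$ elsewhere.

Fix $c_0>0$ and $N_0\in\mathbb N$. An interior facet $F$ with barycenter $x_F$ and unit normal $n_F$ is *admissible* if $|A(x_F,n_F)a|\ge c_0|a|$ for all $a\in\mathbb R^m$.

**Assumption 2.3 (non-characteristic meshes).** Any two elements at distance at most $h$ are joined by a chain of at most $N_0$ elements in which consecutive elements share an admissible facet.

This holds, with a suitable $N_0$, if all interior facets are admissible. It also allows characteristic facets that can be bypassed. Such meshes exist for every system (H): shear a uniform triangulation by $(t,y)\mapsto(t,y+tc)$ with a large generic vector $c$.

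Fix the chains, and let $\omega_K$ be the union of those that start at $K$. For $v\in V_h$ put
$$j_K(v):=h^{-1}\max\{\|v_K-v_{K'}\|_K:\operatorname{dist}(K,K')\le h\}.$$

**Lemma 2.4 (The residual controls all jumps).** *Let Assumption 2.3 hold. For $v\in V_h$ and $f\in H^p(\Omega)$,*
$$j_K(v)\lesssim\|Lv-f\|_{\omega_K}+h^p\|f\|_{H^p(\omega_K)}+h^p\sum_{i=0}^p\|\nabla_h^iv\|_{\omega_K}.$$
*If $L$ has constant coefficients, then $j_K(v)\lesssim\|Lv\|_{\omega_K}$.*

*Proof.* Let $K_1,K_2$ share an admissible facet $F$. Let $B\subset K_1\cup K_2$ be a ball with center $x_F$ and radius comparable to $h$. By continuity of $v$, the polynomial $q=v_{K_1}-v_{K_2}$ vanishes on the hyperplane containing $F$.

Put $L_F=\sum_{j\ge1}A_j(x_F)\partial_j$ and $\nu=n_F\cdot(x-x_F)$. If $q\neq0$, then $q=\nu^k\tilde q$ with $k\ge1$, where $\tilde q$ does not vanish identically on $\{\nu=0\}$. Hence
$$L_Fq=k\nu^{k-1}A(x_F,n_F)\tilde q+\nu^kL_F\tilde q\ne0 .$$
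The admissible matrices and normals form a compact set, so scaling gives $\|q\|_B\lesssim h\|L_Fq\|_B$. An inverse estimate gives $\|(L-L_F)q\|_B\lesssim\|q\|_B$. For small $h$ we obtain
$$h^{-1}\|q\|_B\lesssim\|Lq\|_B\le\|Lv_{K_1}-f\|_B+\|Lv_{K_2}-f\|_B .$$

Let $\psi=Lv_{K_i}-f$. Comparing $\psi$ on $B$ with a polynomial of degree $p-1$ yields
$$\|\psi\|_B\lesssim\|\psi\|_{B\cap K_i}+h^p|\psi|_{H^p(B)}.$$
Since $\nabla^{p+1}v_{K_i}=0$, we have $|\psi|_{H^p(B)}\lesssim\|v\|_{H^p(K_i)}+\|f\|_{H^p(B)}$. If the coefficients are constant and $f=0$, then $\psi$ is a polynomial, and $\|\psi\|_B\lesssim\|\psi\|_{B\cap K_i}$. Summing along the chain from $K$ to $K'$ proves both claims. ∎

Choose a smooth partition of unity $(\phi_K)$ on $\overline\Omega$, with $\phi_K$ supported within distance $h$ of $K$ and $|\nabla^i\phi_K|\lesssim h^{-i}$. Define
$$E_hv:=\sum_K\phi_Kv_K .$$
On $K$ we have $E_hv-v_K=\sum_{K'}\phi_{K'}(v_{K'}-v_K)$. Therefore
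$$\|\nabla^i(E_hv-v_K)\|_K\lesssim h^{1-i}j_K(v)\quad(0\le i\le p+1),\qquad \|E_hv-v\|_{L^\infty(K)}\lesssim h^{1-d/2}j_K(v).\tag{2.2}$$
The case $i=p+1$ bounds $\nabla^{p+1}E_hv$ itself.

For a positive weight $\mu\in C^1(\overline\Omega)$, put $\mu_K=\max_K\mu$ and
$$J_\mu(v)^2=\sum_K\mu_K^2j_K(v)^2,\qquad N_{\mu,r}(v)=\sum_{i=0}^pr^i\|\mu\nabla_h^iv\|+\sum_{i=0}^{p+1}r^i\|\mu\nabla^iE_hv\|.$$

**Theorem 2.5 (Norm equivalence).** *Let Assumption 2.3 hold and let $v\in V_h$.*

(i) *For every $f\in H^p(\Omega)$,*
$$h^{-1}\|v-E_hv\|+\|v-E_hv\|_1+h^p\|E_hv\|_{p+1}\lesssim\|Lv-f\|+h^p(\|f\|_p+\|v\|).\tag{2.3}$$
*In particular,*
$$\|v\|_b\simeq\|E_hv\|_b+h^p\|E_hv\|_{p+1}+\|v-E_hv\|_1 .$$

(ii) *If $|\nabla\mu|\le\mu/\delta$, then $J_\mu(v)+N_{\mu,\delta}(v)\lesssim\|\mu Lv\|+\|\mu v\|$.*

*Proof.* Let $h\le r\le r_0$, where $r_0\le1$ depends only on $\Omega$, and let $|\nabla\mu|\le\mu/r$. Cover $\Omega$, with bounded overlap, by subdomains of diameter $O(r)$ that are star-shaped with respect to balls of radius comparable to $r$. On each of them $\mu$ is comparable to a constant. The Bramble–Hilbert lemma and inverse estimates give
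$$\sum_{i=0}^{p+1}r^i\|\mu\nabla^iw\|\lesssim\|\mu w\|+r^{p+1}\|\mu\nabla^{p+1}w\|\qquad\forall w\in H^{p+1}(\Omega).$$
We apply this to $w=E_hv$ and use (2.2). Since $r^ih^{1-i}\le r^{p+1}h^{-p}=(r/\delta)^{p+1}$ for $i\le p+1$,
$$N_{\mu,r}(v)\lesssim\|\mu v\|+(r/\delta)^{p+1}J_\mu(v).\tag{2.4}$$
Consequently,
$$h^p\sum_{i\le p}\|\mu\nabla_h^iv\|\le h^pr^{-p}N_{\mu,r}(v)\lesssim h^pr^{-p}\|\mu v\|+rJ_\mu(v).$$
Lemma 2.4 now yields
$$J_\mu(v)\lesssim\|\mu(Lv-f)\|+h^p\sum_{i\le p}\|\mu\nabla^if\|+h^pr^{-p}\|\mu v\|+rJ_\mu(v).$$
The last term can be absorbed if $r\le r_1$, for a fixed small $r_1$.

For (2.3), take $\mu=1$ and $r=r_1$, and use (2.2) and (2.4). The equivalence follows from (2.3) with $f=0$, Assumption 2.1 and $\|\cdot\|_b\lesssim\|\cdot\|_1$. For (ii), take $f=0$ and $r=\delta$, and use (2.4). ∎

## 3 Regularity and duality argument

Approximability in the residual norm is measured by
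$$\mathcal K_b(r,u):=\inf_{w\in V\cap H^{p+1}}\big(\|u-w\|_b+r^{p+1}\|w\|_{p+1}\big).$$

For (H) we use the classical theory of the Cauchy problem [BS07, Ch. 2]. For $s\ge0$ and $\tau\in[0,T]$, the problem $Lw=f$, $w(\tau)=w_\tau$ has a unique solution, and
$$\|w\|_s+\sup_t\|w(t)\|_{H^s(\mathbb T^{d-1})}\lesssim\|w_\tau\|_{H^s(\mathbb T^{d-1})}+\|f\|_s.\tag{3.1}$$

**Lemma 3.1 (Regularity of data and solution).** *In case (H),*
$$\mathcal K(r,u)\lesssim\mathcal K_b(r,u)\lesssim\mathcal K(r,u_0)+\mathcal K(r,f),\qquad \mathcal K(r,u_0)\lesssim\mathcal K(r,u)+r^{p+1}\|f\|_{p+1}.$$

*Proof.* The first inequality is Assumption 2.1. For the second, let $w$ solve the problem whose data are $H^{p+1}$ approximations of $u_0$ and $f$, and use (3.1).

For the third, let $w\in H^{p+1}(Q)$. By averaging in time, there is a $\tau$ with
$$\|(u-w)(\tau)\|_{L^2}+r^{p+1}\|w(\tau)\|_{H^{p+1}}\lesssim\|u-w\|+r^{p+1}\|w\|_{p+1}.$$
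Solve $L\tilde w=f$ with $\tilde w(\tau)=w(\tau)$. Apply (3.1) to $u-\tilde w$ with $s=0$, and to $\tilde w$ with $s=p+1$. Then $\tilde w(0)$ is the required approximation of $u_0$. ∎

The dual problem gains no derivatives across the characteristics. It does gain two derivatives along them, and this can be used one spatial frequency at a time. Here and in Theorem 4.6 we allow complex values, and write $\langle\kappa\rangle=1+|\kappa|$.

**Theorem 3.2 (Duality argument for one spatial frequency).** *Consider (H) with constant coefficients. Let $\varphi=e^{2\pi i\kappa\cdot y}\hat\varphi(t)\in L^2(Q)$, with $\kappa\in\mathbb Z^{d-1}$ and $|\kappa|_\infty\le1/\delta$. Then there is $z\in H^1(Q)$ with $b(v,z)=(v,\varphi)_Q$ for all $v\in V$, and*
$$\min_{z_h\in V_h}\|z-z_h\|_b\lesssim\big(h+(\delta\langle\kappa\rangle)^{p+1}\big)\|\varphi\|.$$

*Proof.* On this frequency, $L$ acts as $\partial_t+B$ with $B=2\pi i\sum_j\kappa_jA_j+A_0$. The matrix $B+B^*$ does not depend on $\kappa$. Hence $e^{\pm tB}$ and $e^{\pm tB^*}$ are bounded on $[0,T]$, uniformly in $\kappa$. Solve
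$$-\sigma'+B^*\sigma=\hat\varphi,\quad\sigma(T)=0,\qquad\qquad\hat z'+B\hat z=\sigma,\quad\hat z(0)=\sigma(0).$$
Integration by parts shows that $z=e^{2\pi i\kappa\cdot y}\hat z(t)$ is the dual solution.

The function $\zeta=e^{tB}\hat z$ satisfies
$$\zeta'=e^{tB}\sigma,\qquad\zeta''=e^{tB}\big((B+B^*)\sigma-\hat\varphi\big).$$
Thus $\|\zeta\|_{H^2(0,T)}\lesssim\|\varphi\|$. Extension and mollification give $\tilde\zeta$ with
$$\|\zeta-\tilde\zeta\|_{H^1}\lesssim h\|\varphi\|,\qquad\|\tilde\zeta\|_{H^j}\lesssim h^{-\max(j-2,0)}\|\varphi\|.$$
Put $\tilde z=e^{2\pi i\kappa\cdot y}e^{-tB}\tilde\zeta$. Then $\|z-\tilde z\|_b\lesssim\|\zeta-\tilde\zeta\|_{H^1}\lesssim h\|\varphi\|$. Since $h\langle\kappa\rangle\lesssim1$,
$$h^p\|\tilde z\|_{p+1}\lesssim h^p\sum_{j=0}^{p+1}\langle\kappa\rangle^{p+1-j}\|\tilde\zeta\|_{H^j}\lesssim\big(h^p\langle\kappa\rangle^{p+1}+h\big)\|\varphi\|.$$
Take $z_h=\Pi_h\tilde z$ and use (1.2). ∎

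## 4 Error analysis

### 4.1 Solutions of limited regularity

Let $C_{f,g}=\|f\|_p+\|g\|_\Gamma$, which may be infinite.

**Theorem 4.1 (Upper and lower estimate).** *On every mesh,*
$$\|e\|\lesssim\|e\|_b\lesssim\mathcal K_b(\delta,u).\tag{4.1}$$
*Under Assumption 2.3, for all $h\le r\le1$,*
$$\mathcal K(r,u)\lesssim\|e\|+(r/\delta)^{p+1}\min\big\{\|u\|_b,\ \|e\|_b+h^pC_{f,g}\big\}.\tag{4.2}$$

*Proof.* For $w\in V\cap H^{p+1}$, minimality and (1.2) give
$$\|e\|_b\le\|u-\Pi_hw\|_b\lesssim\|u-w\|_b+h^p\|w\|_{p+1}.$$
This is (4.1).

For (4.2), choose $w=E_hu_h$ in the definition of $\mathcal K(r,u)$. Let $\rho$ be the right-hand side of (2.3) for $v=u_h$. Then
$$\mathcal K(r,u)\lesssim\|e\|+(h+r^{p+1}h^{-p})\rho\le\|e\|+2(r/\delta)^{p+1}\rho.$$
We have $\|u_h\|\lesssim\|u_h\|_b\le\|u\|_b\le C_{f,g}$. Using (2.3) with zero in place of $f$ gives $\rho\lesssim\|u\|_b$. Using it with the datum $f$ gives $\rho\lesssim\|e\|_b+h^pC_{f,g}$. ∎

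**Corollary 4.2 (Exact rates).** *Let Assumption 2.3 hold, $f\in H^p(\Omega)$ and $0<s<p+1$. Suppose that $\mathcal K_b(r,u)\lesssim r^s\lesssim\mathcal K(r,u)$ for small $r$. Then, with constants depending on $u$,*
$$\|u-u_h\|\simeq\|u-u_h\|_b\simeq h^{sp/(p+1)}.$$

*Proof.* The upper bounds follow from (4.1). Take $r=\varepsilon\delta$ in (4.2), which is allowed for fixed $\varepsilon$ and small $h$. This gives
$$c\,\varepsilon^s\delta^s\le\|e\|+C\varepsilon^{p+1}\delta^s.$$
Since $s<p+1$, a small fixed $\varepsilon$ yields $\|e\|\gtrsim\delta^s$. ∎

**Theorem 4.3 (Direct and inverse theorem).** *Consider (H) with $f\in H^{p+1}(Q)$ and $u_0\in L^2$, under Assumption 2.3. Put $C_*=\|f\|_{p+1}+\|u_0\|_{L^2}$.*

(i) *With constants independent of the data,*
$$\|u-u_h\|_b+h^pC_*\simeq\mathcal K(\delta,u_0)+h^pC_*.$$

(ii) *Let $0<s<p+1$, and consider any sequence of such meshes with $h_k\to0$ and $h_k\lesssim h_{k+1}$. Then*
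$$\|u-u_{h_k}\|=O\big(h_k^{sp/(p+1)}\big)\quad\Longleftrightarrow\quad u_0\in B^s_{2,\infty}(\mathbb T^{d-1}).$$

(iii) *If $\mathcal K(r,u_0)\simeq r^s$ for small $r$, with $0<s<p+1$, then $\|u-u_h\|\simeq h^{sp/(p+1)}$.*

*Proof.* Part (i) follows from (4.1), from (4.2) with $r=\delta$, and from Lemma 3.1. Part (iii) follows from Lemma 3.1 and Corollary 4.2. The implication "$\Leftarrow$" in (ii) follows from (i).

For "$\Rightarrow$", write $\Phi(r)=\mathcal K(r,u)$. This function is nondecreasing, and $\Phi(2r)\le2^{p+1}\Phi(r)$. Given a small $r$, choose $k$ with $r\le\delta_k\lesssim r$. By (4.1) and Lemma 3.1, the error on this mesh satisfies $\|e\|_b\lesssim\Phi(r)+r^{p+1}C_*$.

Let $0<\varepsilon<1$. For $r\le r_\varepsilon$ we have $\varepsilon r\ge h_k$, so (4.2) gives
$$\Phi(\varepsilon r)\le Cr^s+C\varepsilon^{p+1}\Phi(r),$$
where $C$ depends on $u$ but not on $\varepsilon$. Fix $\varepsilon$ with $C\varepsilon^{p+1-s}\le1/2$. Then $\Theta(r)=r^{-s}\Phi(r)$ satisfies
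$$\Theta(\varepsilon r)\le C\varepsilon^{-s}+\tfrac12\Theta(r).$$
Since $\Theta$ is bounded on $[\varepsilon r_\varepsilon,r_\varepsilon]$, it is bounded on $(0,r_\varepsilon]$. Lemma 3.1 now gives $\mathcal K(r,u_0)=O(r^s)$. ∎

### 4.2 Sharpness of the order $p$

We say that $L$ has a *characteristic phase* if, on some ball in $\Omega$, there are a smooth real function $\theta$ and a smooth vector field $a$ with
$$\nabla\theta\ne0,\qquad a\neq0,\qquad A(x,\nabla\theta)a=0.$$
For constant principal part, this means exactly that $L$ is not elliptic. Every system (H) has a characteristic phase: take a smooth eigenpair of the spatial symbol near a point of locally constant multiplicity, and solve the eikonal equation locally.

**Theorem 4.4 (No gain from duality).** *Let $L$ have a characteristic phase, and let Assumption 2.3 hold. For every $s\ge0$ and every small $h$, there is $0\ne u\in C_0^\infty(\Omega)$ with*
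$$\|u-u_h\|\gtrsim h^{sp/(p+1)}\big(\|u\|_s+\|Lu\|_s\big).$$

*Proof.* Let $\chi\ne0$ be a cutoff function supported in the ball, and put $u=\cos(\lambda\theta)\chi a$. Then $Lu=\cos(\lambda\theta)L(\chi a)$. For large $\lambda$,
$$\|u\|\simeq1,\qquad\|u\|_b\lesssim1,\qquad\|u\|_s+\|Lu\|_s\lesssim\lambda^s.$$
Integrating by parts $p+1$ times gives $|(u,w)_\Omega|\lesssim\lambda^{-p-1}\|w\|_{p+1}$. Hence
$$\|u\|^2=(u,u-w)_\Omega+(u,w)_\Omega\lesssim\|u-w\|+\lambda^{-p-1}\|w\|_{p+1},$$
so $\mathcal K(1/\lambda,u)\gtrsim1$.

With $1/\lambda=\varepsilon\delta$, estimate (4.2) reads $c\le\|e\|+C\varepsilon^{p+1}$. A small fixed $\varepsilon$ gives $\|e\|\gtrsim1\gtrsim\delta^s\lambda^s$. ∎

For $s=p+1$, this shows that $h^p$ in (1.1) cannot be replaced by $o(h^p)$. The solution in Theorem 4.4 depends on $h$. The next result concerns a fixed solution.

**Theorem 4.5 (Order $p$ for a fixed smooth solution).** *Let $L$ have constant coefficients with $A_0=0$, and let $A(\xi)a=0$ with $|\xi|=|a|=1$. Let $u\in V\cap C^\infty(\overline\Omega)$ satisfy*
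$$u=G(\xi\cdot x)\,a\quad\text{on a ball }2B_0\Subset\Omega,$$
*where $G\in C^\infty(\mathbb R)$ and $|G^{(p+1)}|\ge c>0$ on $\xi\cdot 2B_0$. Then every mesh family satisfying Assumption 2.3 has conforming, shape-regular, quasi-uniform refinements, of mesh size comparable to $h$, on which*
$$\|u-u_h\|\simeq h^p.$$

*Proof.* We keep the mesh on thin strips and refine it elsewhere. The method then prefers a solution that is nearly polynomial on each strip. Let $\ell=\eta\delta$ with $0<\eta<1$, and let $k\in\mathbb N$. The constants below are independent of $\eta$ and $k$, and $h$ is small depending on both.

*Step 1: a competitor.* Let $T_i$ be the Taylor polynomial of $G$ of degree $p$ at $4i\ell$. Let $\vartheta\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $\chi\in C_0^\infty(2B_0)$ equal $1$ on $B_0$. Put
$$W(\tau)=\sum_{i\in\mathbb Z}\vartheta(\tau/\ell-4i)\,(G-T_i)(\tau),\qquad w=u-\chi\,W(\xi\cdot x)\,a.$$
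On the relevant range, $|W^{(j)}|\lesssim\ell^{p+1-j}$ for $j\le p+1$. Thus $\|w\|_{W^{p+1,\infty}}\lesssim1$. The function $w$ is a polynomial of degree $p$ on each strip
$$Z_i=B_0\cap\{|\xi\cdot x-4i\ell|<\ell\}.$$
Since $A(\xi)a=0$, we have $L(u-w)=W(\xi\cdot x)A(\nabla\chi)a$. Therefore
$$\|u-w\|_b\lesssim\ell^{p+1}=\eta^{p+1}h^p.$$

*Step 2: the mesh.* Mark every element that is not contained in one of the $\overline{Z_i}$. Split each marked element into $k^d$ simplices by edgewise subdivision [EG00], using a global ordering of the vertices. These simplices have diameter $O(h/k)$ and are shape-regular uniformly in $k$.

Restore conformity in order of increasing dimension. Each remaining face or element whose boundary has been subdivided is replaced by the cone from its barycenter over that boundary. The new mesh is shape-regular and quasi-uniform, with constants depending on $k$. Elements that touch no marked element are unchanged.

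On the new mesh, nodal interpolation reproduces $w$ on all unmarked elements. Hence the FOSLS error on this mesh satisfies
$$\|e\|_b\le\|u-w\|_b+\|w-I_hw\|_b\lesssim(\eta^{p+1}+k^{-p})h^p.\tag{4.3}$$

*Step 3: the lower bound.* Choose balls $B_\nu$ of radius $\ell/4$ such that the balls $2B_\nu$ are disjoint, each lies in a strip, and $\sum_\nu|B_\nu|\gtrsim1$. Let $D_\nu(v)$ be the $L^2(B_\nu)$ distance of $v$ from the polynomials of degree $p$. Taylor expansion gives
$$D_\nu(u)\gtrsim\ell^{p+1}|B_\nu|^{1/2}.$$

Since $h/\ell\to0$, the mesh is unchanged near $B_\nu$. There we may use (2.2) and the last claim of Lemma 2.4. With the Bramble–Hilbert lemma,
$$D_\nu(u_h)\lesssim\|u_h-E_hu_h\|_{B_\nu}+\ell^{p+1}\|\nabla^{p+1}E_hu_h\|_{B_\nu}\lesssim(h+\eta^{p+1})\|Lu_h\|_{2B_\nu}.$$
On $2B_0$ we have $f=0$, so $Lu_h=-Le$ there. Also $\|e\|_{B_\nu}\ge D_\nu(u)-D_\nu(u_h)$. Summing squares, and using $h\le\eta^{p+1}$ and (4.3), we get
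$$\|e\|\ge\eta^{p+1}\big(c_1h^p-C\|e\|_b\big)\ge\eta^{p+1}h^p\big(c_1-C(\eta^{p+1}+k^{-p})\big).$$
Fix $\eta$ small and $k$ large. The upper bound is (4.3). ∎

For example, in case (T) with $\gamma=0$ the theorem applies to $u=(\xi\cdot x)^{p+1}$ with $\xi\perp\beta$.

### 4.3 Optimal order on periodic meshes

A mesh of $Q$ is *periodic* if it is invariant under the translations $y\mapsto y+\nu/N$, $\nu\in\mathbb Z^{d-1}$, for some integer $N\gtrsim1/h$. No structure in time is required.

**Theorem 4.6 (Optimal estimate for $\|e\|$).** *Consider (H) with constant coefficients, on periodic meshes satisfying Assumption 2.3. For $s\ge p+1$,*
$$\|u-u_h\|\lesssim h^{\min\{p+1,\;sp/(p+1)\}}\|u\|_s.$$

*Proof.* We may assume $p+1\le s\le(p+1)^2/p$. Then $h^{p+1}\le\delta^s$ and $0\le s-p-1\le p+1$. Expand $u=\sum_\kappa u_\kappa$ in a Fourier series in $y$, so that
$$\sum_\kappa\langle\kappa\rangle^{2(s-p-1)}\|u_\kappa\|_{p+1}^2\lesssim\|u\|_s^2.\tag{4.4}$$
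By (4.1) and (4.4), the part of $u$ with $|\kappa|_\infty>1/\delta$ contributes at most $Ch^p\delta^{s-p-1}\|u\|_s=C\delta^s\|u\|_s$ to the error.

Now let $|\kappa|_\infty\le1/\delta<N/2$, and let $e_\kappa$ be the FOSLS error for $u_\kappa$. The FOSLS projection commutes with the translations of the mesh. Hence $e_\kappa$ contains only the frequencies $\kappa+N\mathbb Z^{d-1}$, and the $e_\kappa$ are mutually orthogonal in $L^2$. Write $e_\kappa=\varphi+Pe_\kappa$, where $\varphi$ is the component with frequency $\kappa$, and $P$ projects onto the frequencies $|\kappa'|_\infty\ge N/2$.

To bound $Pe_\kappa$, write $e_\kappa=(u_\kappa-\Pi_hu_\kappa)-w$. Here $w\in V_h$ and $\|w\|_b\lesssim h^p\|u_\kappa\|_{p+1}$. Theorem 2.5(i) gives
$$\|Pw\|\lesssim\|w-E_hw\|+N^{-p-1}\|E_hw\|_{p+1}\lesssim h\|w\|_b.$$
With (1.2), it follows that $\|Pe_\kappa\|\lesssim h^{p+1}\|u_\kappa\|_{p+1}$.

To bound $\varphi$, use Theorem 3.2 and Galerkin orthogonality:
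$$\|\varphi\|^2=b(e_\kappa,z-z_h)\lesssim h^p\|u_\kappa\|_{p+1}\big(h+(\delta\langle\kappa\rangle)^{p+1}\big)\|\varphi\|.$$
Since $\delta\langle\kappa\rangle\lesssim1$, we have $(\delta\langle\kappa\rangle)^{p+1}\lesssim(\delta\langle\kappa\rangle)^{s-p-1}$. Altogether,
$$\|e_\kappa\|\lesssim\delta^s\langle\kappa\rangle^{s-p-1}\|u_\kappa\|_{p+1}.$$
Sum the squares and use (4.4). ∎

### 4.4 Weighted and pointwise estimates for scalar transport

In this subsection the problem is (T), or (H) with $m=1$. In both cases $L=\beta\cdot\nabla+\gamma$, and $g=Mu_-$ with inflow values $u_-$. If $\beta\cdot\nabla\mu=0$, then $L(\mu v)=\mu Lv$. Consequently,
$$b(v,\mu^2v)=\|\mu v\|_b^2,\qquad|b(v,w)|\le\|\mu v\|_b\,\|\mu^{-1}w\|_b.$$

**Theorem 4.7 (Weighted quasi-optimality).** *Let Assumption 2.3 hold. There is $\varepsilon>0$ such that, for every smooth $\mu>0$ with*
$$\beta\cdot\nabla\mu=0,\qquad|\nabla^j\mu|\le\varepsilon\,\delta^{-j}\mu\quad(1\le j\le p+1),\tag{4.5}$$
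*we have*
$$\|\mu(u-u_h)\|_b\lesssim\min_{v\in V_h}\|\mu(u-v)\|_b.$$

*Proof.* Let $\varepsilon\le1$ and $w\in V_h$. Theorem 2.5(ii), with Assumption 2.1 applied to $\mu w$, gives
$$J_\mu(w)+N_{\mu,\delta}(w)\lesssim\|\mu w\|_b.\tag{4.6}$$

Put $\zeta=\mu^2w-I_h(\mu^2w)$. Since $\nabla_h^{p+1}w=0$, every term of $\nabla_h^{p+1}(\mu^2w)$ contains a derivative of $\mu$. Using $h^p=\delta^{p+1}$ and an inverse estimate, we obtain
$$h^{-1}\|\zeta\|_{L^\infty(K)}+\|\nabla\zeta\|_{L^\infty(K)}\lesssim\varepsilon h^p\mu_K^2\sum_{i=0}^p\delta^{i-p-1}\|\nabla^iw\|_{L^\infty(K)}\lesssim\varepsilon h^{-d/2}\mu_K\sum_{i=0}^p\delta^i\|\mu\nabla^iw\|_K.$$
Integrate over the elements and boundary facets. By (4.6), $\|\mu^{-1}\zeta\|_b\lesssim\varepsilon\|\mu w\|_b$.

Now take $w=u_h-v$. Since $\mu^2w-\zeta\in V_h$, Galerkin orthogonality yields
$$\|\mu w\|_b^2=b(u-v,\mu^2w-\zeta)+b(w,\zeta)\le(1+C\varepsilon)\|\mu(u-v)\|_b\|\mu w\|_b+C\varepsilon\|\mu w\|_b^2.$$
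Choose $\varepsilon$ with $C\varepsilon\le1/2$, and use the triangle inequality. ∎

Let $Y(x)$ label the streamline through $x$. In case (T), it is the orthogonal projection of $x$ onto $\beta^\perp$. In case (H), it is the foot of the characteristic at $t=0$. Let $\Omega_0=\overline Q$ in case (H), and let $\Omega_0$ be a fixed compact subset of $\Omega$ in case (T).

**Theorem 4.8 (Maximum norm stability and localization).** *Let Assumption 2.3 hold and let $p\ge d-1$. Put $C_\infty=\|f\|_{L^\infty(\Omega)}+\|u_-\|_{L^\infty(\Gamma_-)}$.*

(i) $\|u_h\|_{L^\infty(\Omega_0)}\lesssim C_\infty$.

(ii) *There is a constant $C_1$ with the following property. For $x_0\in\Omega_0$, let $R=C_1\delta|\log h|$ and $S=\{x\in\Omega:\operatorname{dist}(Y(x),Y(x_0))<R\}$. Then*
$$|(u-u_h)(x_0)|\lesssim h^p\big(\|u\|_{W^{p+1,\infty}(S)}+C_\infty\big).$$

*Proof.* *Step 1: the weight.* Let $Y_0=Y(x_0)$. Put $\Psi=Y-Y_0$ in case (T), and $\Psi=(e^{2\pi i(Y_j-Y_{0,j})}-1)_j$ in case (H). Then $\Psi$ is smooth and $|\Psi|\simeq\operatorname{dist}(Y,Y_0)$. For a small fixed $c>0$, the weight
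$$\mu=\exp\Big(-c\sqrt{1+|\Psi|^2/\delta^2}\Big)$$
satisfies (4.5). On each inflow facet, $|\beta\cdot n|$ times the surface measure is comparable to $dY$. Therefore
$$\|\mu\|+\|M\mu\|_\Gamma\lesssim\delta^{(d-1)/2}.\tag{4.7}$$

*Step 2: a discrete Sobolev inequality.* We claim that
$$|w(x_0)|\lesssim\delta^{-(d-1)/2}\|\mu w\|_b\qquad\forall w\in V_h.\tag{4.8}$$
The point $x_0$ lies in a closed stream tube in $\overline\Omega$ of fixed length $\ell$, with cross section $Y_0+\delta\overline D$, where $D=(-1,1)^{d-1}$. On this tube $\mu\simeq1$. Let $\widehat W$ be $E_hw$ written in the flow parameter and the scaled variable $(Y-Y_0)/\delta$.

By (2.2) and (4.6), we have $\|\mu\,\beta\cdot\nabla E_hw\|\lesssim\|\mu w\|_b$. Together with the bound for $N_{\mu,\delta}(w)$ in (4.6), this gives
$$\|\widehat W\|_{H^1(0,\ell;L^2(D))}+\|\widehat W\|_{L^2(0,\ell;H^{p+1}(D))}\lesssim\delta^{-(d-1)/2}\|\mu w\|_b.$$
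The intersection of these two spaces embeds into $C([0,\ell];H^{(p+1)/2}(D))$ [LM72, Ch. 1, Thm. 3.1]. Since $p+1>d-1$, it embeds into the continuous functions. This bounds $|E_hw(x_0)|$.

By (2.2) and (4.6), also $|(w-E_hw)(x_0)|\lesssim h^{1-d/2}\|\mu w\|_b$. Finally, $h^{1-d/2}\le\delta^{-(d-1)/2}$ because $p\ge d-2$. This proves (4.8).

Theorem 4.7 and (4.8) imply
$$|(u_h-v)(x_0)|\lesssim\delta^{-(d-1)/2}\|\mu(u-v)\|_b\qquad\forall v\in V_h.\tag{4.9}$$

*Step 3: proof of (i).* Take $v=0$ in (4.9). By (4.7), $\|\mu u\|_b\lesssim\delta^{(d-1)/2}C_\infty$.

*Step 4: proof of (ii).* Let $\chi=\chi(Y)$ be a cutoff function that equals $1$ for $\operatorname{dist}(Y,Y_0)\le R/2$, vanishes for $\operatorname{dist}(Y,Y_0)\ge3R/4$, and satisfies $|\nabla^j\chi|\lesssim R^{-j}$. Take $v=I_h(\chi u)$. Choose $C_1$ so large that $\mu\le h^{p+d}$ on every element where $\chi\not\equiv1$.

The function $(1-\chi)u$ has data $(1-\chi)f$ and $(1-\chi)g$. Hence $\|\mu(1-\chi)u\|_b\lesssim h^{p+d}C_\infty$.

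The $W^{1,\infty}(K)$ norm of $\chi u-v$ is at most $Ch^p\|u\|_{W^{p+1,\infty}(S)}$ on the elements where $\chi\equiv1$. On the others it is at most $C\|u\|_{W^{p+1,\infty}(S)}$, since $h^pR^{-p-1}\le1$. With (4.7),
$$\|\mu(u-v)\|_b\lesssim\delta^{(d-1)/2}h^p\big(\|u\|_{W^{p+1,\infty}(S)}+C_\infty\big).$$
Now (4.9) and the interpolation estimate at $x_0$ give (ii). ∎

### 4.5 Summary of the rates

**Corollary 4.9.** *Consider (H), and let*
$$\mathcal E_s=\sup\{\|u-u_h\|:\ \|u_0\|_{H^s}+\|f\|_s\le1\}.$$
*Then the following hold.*

| Regularity | Coefficients | Meshes | Sharp rate |
|---|---|---|---|
| $0\le s\le p+1$ | smooth | every non-characteristic family | $\mathcal E_s\simeq h^{sp/(p+1)}$ |
| $s\ge p+1$ | constant, $A_0=0$ | worst quasi-uniform family | $\mathcal E_s\simeq h^p$ |
| $s\ge p+1$ | constant | every periodic non-characteristic family | $\mathcal E_s\simeq h^{\min\{p+1,\,sp/(p+1)\}}$ |

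*In the last case, the order is optimal if and only if $s\ge p+2+1/p$.*

*Proof.* The upper bounds follow from (4.1), Lemma 3.1, (3.1) and Theorem 4.6. The lower bound $h^{sp/(p+1)}$ is Theorem 4.4. The lower bound $h^{p+1}$ holds already for the best approximation of a smooth function with $\nabla^{p+1}u\not\equiv0$. For the second row, apply Theorem 4.5 to $u=\sin(2\pi(y_1-\lambda t))\,a$, where $A_1a=\lambda a$. ∎

**Remark 4.10.** The lower bounds need some condition on the mesh. For $L=\partial_t$, $f=0$ and a mesh obtained by subdividing prisms, $V_h$ contains the time-independent finite element functions. The error is then $O(h^s)$ for $u_0\in H^s$ and $s\le p+1$.

**Remark 4.11.** For smooth solutions we have proved the optimal order only on the slab and for constant coefficients. Its validity on uniformly refined polygons, where corners interact with the length $\delta$, is left open. So is maximum norm stability up to the boundary of a polytope.

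## 5 Examples

The examples below are analytical; no computations are reported.

**Example 5.1 (A jump discontinuity).** Consider (T) with $\gamma=0$ and $f=0$, and let $u=U(Y(x))$. Suppose that $U$ is compactly supported and piecewise smooth, with a jump across a smooth hypersurface that meets $Y(\Omega)$. Approximating $U$ by smooth functions of $Y$ gives
$$\mathcal K_b(r,u)\lesssim\mathcal K(r,U)\lesssim r^{1/2}.$$

Conversely, a fixed piece of the jump set of $u$ carries at least $cr^{1-d}$ disjoint balls of radius $r$. On each of them, the $L^2$ distance of $u$ from the polynomials of degree $p$ is at least $cr^{d/2}$. The Bramble–Hilbert lemma therefore gives $\mathcal K(r,u)\gtrsim r^{1/2}$.

By Corollary 4.2, on every non-characteristic mesh family,
$$\|u-u_h\|\simeq\|u-u_h\|_b\simeq h^{p/(2p+2)}.$$

| $p$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| order of FOSLS | $1/4$ | $1/3$ | $3/8$ | $2/5$ |
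| order of best approximation | $1/2$ | $1/2$ | $1/2$ | $1/2$ |

By Theorem 4.3(iii), the same rates hold for every system (H) with smooth $f$ and piecewise smooth $u_0$ that has a jump.

In the plane, Theorem 4.8 shows for every $p$ that interior overshoots stay bounded. It also confines the smearing to a layer of width $O(\delta|\log h|)$. This accounts for the behavior described in [DMMO04]. On the slab, the layer cannot have width $o(\delta)$, since the $L^2$ error would then be $o(\delta^{1/2})$.

**Example 5.2 (Tensor product elements).** Let $L$ have constant coefficients with $A_1,\dots,A_d$ invertible, and let $f=0$. Use $Q_p$ elements on a quasi-uniform Cartesian grid. The proof of the last claim of Lemma 2.4 is unchanged, and so is (2.2).

Now only the pure derivatives $\partial_j^{p+1}v_K$ vanish. This suffices, because on Lipschitz domains [Smi70]
$$\|w\|_{p+1}\lesssim\|w\|+\sum_j\|\partial_j^{p+1}w\|.$$
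Hence (2.3), Theorem 4.1 and Corollary 4.2 hold with $f=0$. The rates in Example 5.1 are the same for $Q_p$ elements.

**Example 5.3 (The acoustic wave equation).** The method of [FGK23] is (2.1) with
$$u=(v,\sigma),\qquad Lu=(\partial_tv-\operatorname{div}\sigma,\ \partial_t\sigma-\nabla v).$$
Here $M=I$ at $t=0$ and $M=0$ elsewhere, and $V$ imposes $v=0$ on the lateral boundary. Assumption 2.1 is the energy estimate. Take $\Omega=(0,T)\times(0,\tfrac12)^{d-1}$, $f=0$ and piecewise smooth initial data. Odd and even reflection to the torus, together with Lemma 3.1, gives $\mathcal K_b(r,u)\lesssim r^{1/2}$.

For $d\ge3$, facets parallel to the time axis are characteristic, so Assumption 2.3 excludes many standard meshes. For the lower bound it is enough to call a facet with normal $(n_t,n')$ admissible when
$$\big|n_t^2-|n'|^2\big|\ge c_0.$$

To see this, let $q=(q_0,q')$ be the polynomial in the proof of Lemma 2.4, and write $Lq=(\rho_0,\rho')$. Then
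$$(\partial_t^2-\Delta)q_0=\partial_t\rho_0+\operatorname{div}\rho'.$$
On the hyperplane of the facet,
$$q_0=0,\qquad(n_t^2-|n'|^2)\,\partial_nq_0=n_t\rho_0+n'\cdot\rho'.$$
These non-characteristic Cauchy data determine the polynomial $q_0$. Compactness, scaling and inverse estimates give $\|q_0\|_B\lesssim h\|Lq\|_B$.

Thus $j_K(v_h)\lesssim\|Lu_h\|_{\omega_K}$ for the first component $v_h$ of $u_h$. By (2.2), estimate (4.2) holds with $\mathcal K(r,v)$ on the left. If $v$ has a jump across a piece of a smooth hypersurface, the argument of Example 5.1 again gives
$$\|u-u_h\|\simeq h^{p/(2p+2)}.$$

## References

[BC01] P. Bochev, J. Choi. Improved least-squares error estimates for scalar hyperbolic problems. *Comput. Methods Appl. Math.* 1 (2001).

[BG09] P. Bochev, M. Gunzburger. *Least-Squares Finite Element Methods.* Springer, 2009.

[BL72] H. Berens, G. G. Lorentz. Inverse theorems for Bernstein polynomials. *Indiana Univ. Math. J.* 21 (1972).

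[BM20] M. Bernkopf, J. M. Melenk. Optimal convergence rates in $L^2$ for a first order system least squares finite element method. Part I: homogeneous boundary conditions. arXiv:2012.12919.

[BM24] M. Bernkopf, J. M. Melenk. Optimal convergence rates in $L^2$ for a first order system least squares finite element method. Part II: inhomogeneous Robin boundary conditions. arXiv:2407.14424.

[BS07] S. Benzoni-Gavage, D. Serre. *Multi-dimensional Hyperbolic Partial Differential Equations.* Oxford University Press, 2007.

[BTW75] P. Brenner, V. Thomée, L. B. Wahlbin. *Besov Spaces and Applications to Difference Methods for Initial Value Problems.* Lecture Notes in Math. 434, Springer, 1975.

[CJ88] G. F. Carey, B.-N. Jiang. Least-squares finite elements for first-order hyperbolic systems. *Internat. J. Numer. Methods Engrg.* 26 (1988).

[CYZ24] G. Chen, F. Yang, Z. Zhang. Superconvergence error estimates for the div least-squares finite element method on elliptic problems. arXiv:2404.04918.

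[DMMO04] H. De Sterck, T. Manteuffel, S. McCormick, L. Olson. Least-squares finite element methods and algebraic multigrid solvers for linear hyperbolic PDEs. *SIAM J. Sci. Comput.* 26 (2004).

[EG00] H. Edelsbrunner, D. Grayson. Edgewise subdivision of a simplex. *Discrete Comput. Geom.* 24 (2000).

[FG24] T. Führer, G. Gantner. Aubin–Nitsche-type estimates for space-time FOSLS for parabolic PDEs. arXiv:2412.04651.

[FGK23] T. Führer, R. González, M. Karkulik. Well-posedness of first-order acoustic wave equations and space-time finite element approximation. arXiv:2311.10536.

[HP01] V. Havu, J. Pitkäranta. An analysis of finite element locking in a parameter dependent model problem. *Numer. Math.* 89 (2001).

[JNP84] C. Johnson, U. Nävert, J. Pitkäranta. Finite element methods for linear hyperbolic problems. *Comput. Methods Appl. Mech. Engrg.* 45 (1984).

[JS77] H. Johnen, K. Scherer. On the equivalence of the K-functional and moduli of continuity and some applications. Lecture Notes in Math. 571, Springer, 1977.

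[KMM18] D. Kalchev, T. Manteuffel, S. Münzenmaier. Mixed $(\mathcal{LL}^*)^{-1}$ and $\mathcal{LL}^*$ least-squares finite element methods with application to linear hyperbolic problems. *Numer. Linear Algebra Appl.* (2018); arXiv:2004.12487.

[Ku11] J. Ku. Sharp $L_2$-norm error estimates for first-order div least-squares methods. *SIAM J. Numer. Anal.* 49 (2011).

[LM72] J.-L. Lions, E. Magenes. *Non-Homogeneous Boundary Value Problems and Applications I.* Springer, 1972.

[NS74] J. Nitsche, A. Schatz. Interior estimates for Ritz–Galerkin methods. *Math. Comp.* 28 (1974).

[Pet91] T. Peterson. A note on the convergence of the discontinuous Galerkin method for a scalar hyperbolic equation. *SIAM J. Numer. Anal.* 28 (1991).

[Sme26] R. Smeets. Space-time least squares for evolution equations with boundary data. arXiv:2612.39479.

[Smi70] K. T. Smith. Formulas to represent functions by their derivatives. *Math. Ann.* 188 (1970).

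[SZ90] L. R. Scott, S. Zhang. Finite element interpolation of nonsmooth functions satisfying boundary conditions. *Math. Comp.* 54 (1990).

[Tho65] V. Thomée. Stability of difference schemes in the maximum-norm. *J. Differential Equations* 1 (1965).
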